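\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal K}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\tp}{\operatorname{ga-tp}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\nf}[1]{\mathrel{\downarrow_{#1}}}

\begin{document}

\title{A short proof that excellence implies tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grossberg and Kolesnikov proved that an abstract elementary class with a
weak forking notion, if excellent in a cardinal $\chi$, has weak
$n$-uniqueness in all larger cardinals and is $\chi$-tame. We derive both
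conclusions from one construction, which extends an amalgam along a
resolution. Its successor step consists of two applications of extension
for models and one of weak uniqueness. The $n$-existence properties and the
continuity of forking are not used.
\end{abstract}

\maketitle

\section*{Introduction}

Shelah introduced abstract elementary classes (AECs) in \cite{Sh88} as a
setting for classification theory without the compactness theorem. Much of
the work on his categoricity conjecture has relied on one of two substitutes
for compactness. The older one is \emph{excellence} \cite{Sh87b}, which asks
that independent $n$-dimensional systems of small models amalgamate well for
every $n$. The other is \emph{tameness}, which asks that Galois types be
determined by their small restrictions. It was isolated by Grossberg and
VanDieren \cite{GV1}, who used it to transfer categoricity upward
\cite{GV2}. The two are connected by the main result of \cite{GK}.

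\begin{theorem}[Grossberg and Kolesnikov 2005]\label{main}
Let $\langle\K,\downarrow\rangle$ be a weak forking notion which is
$\chi$-excellent, where $\chi\ge\LS(\K)+\kappa(\K)$. Then $\K$ has weak
$(\lambda,n)$-uniqueness for all $\lambda\ge\chi$ and $n<\omega$, and $\K$
is $\chi$-tame.
\end{theorem}

The original proof has three main transfinite constructions: one for
existence, one for uniqueness and one for tameness
\cite[Theorems 3.1, 3.2 and 2.10]{GK}. The last two build an isomorphism
between growing small models. These models are kept independent from the
entire large base, inside auxiliary chains of large models. This is what
calls for higher existence, for continuity, and for the iterated extension
lemmas \cite[Lemmas 2.7 and 3.7]{GK}.

Later treatments have different hypotheses and aims. Shelah and Vasey
\cite{SV} develop excellence for multidimensional independence relations,
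through limit systems and their strong uniqueness. The recent preprint
\cite{OA} starts from categoricity and lifts isomorphisms of boundaries onto
prescribed targets.

The simplification offered here is that a partial amalgam never has to be
compared with the large base. It needs to be independent only from the
\emph{next} small piece, and ordinary extension for models arranges this
afresh at each step. No independence condition is then carried through the
recursion, so limit stages are plain unions and existence need not be
transferred. Tameness is the one-dimensional case of the same recursion.

Several ingredients are borrowed. Trading a dimension for a cardinal is
Shelah's method \cite{Sh87b}, and our forking calculations are of the kind
found in \cite[XII.2]{Shc}. The closest precedent for the chain of amalgams
is the outline in \cite[\S4.1]{GK}, which treats dimension one and assumes
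3-amalgamation. Our successor step is modelled on the familiar proof that
stationarity gives 3-amalgamation (see \cite[\S5]{Ka}). In stable theories
that fact has a higher-dimensional form, due to Goodrick and Kolesnikov
(see \cite[Theorem 24]{PS}).

Theorem~\ref{main} is proved in Sections~\ref{s:extend} and~\ref{s:up}.
Section~\ref{s:rest}, on which it does not depend, recovers the further
assertion of \cite{GK} that all of excellence passes to larger cardinals.

\section*{Amalgams and Galois types}

Throughout, $\K$ is an AEC with strong substructure relation $\prec$, and
embeddings are $\K$-embeddings. We freely replace a model by an isomorphic
copy in order to turn a map into an inclusion, and call this
\emph{renaming}.

\begin{definition}
An \emph{amalgam} of $N_1$ and $N_2$ over a common subset $D$ is a model $P$
together with embeddings $g_\ell:N_\ell\to P$ ($\ell=1,2$) that agree on $D$.
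One amalgam \emph{extends} another if its model is a strong extension and
its maps extend the corresponding maps.
\end{definition}

Our classes will have the amalgamation property. So
$\tp(a_1/M,N_1)=\tp(a_2/M,N_2)$ exactly when some amalgam of $N_1$ and $N_2$
over $M$ has $g_1(a_1)=g_2(a_2)$. The class is \emph{$\chi$-tame} if, for
every $M\in\K_{>\chi}$, two Galois types over $M$ are equal whenever they
agree over each strong submodel of $M$ of size at most $\chi$.

The only result we quote is a standard form of Shelah's presentation theorem
(\cite{Sh88}; see also \cite[Chapter 4]{Ba}).

\begin{fact}\label{skolem}
On every $M\in\K_{\ge\LS(\K)}$ there are $\LS(\K)$ finitary functions such
that each nonempty subset closed under them is the universe of a strong
submodel of $M$.
\end{fact}

\section{The framework}

\begin{definition}[weak forking]
Let $A\downarrow^N_C B$ be a relation on finite unions $A,B,C$ of strong
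submodels of $N\in\K$, unchanged when $C$ is adjoined to $A$ or to $B$. The
axioms of a \emph{weak forking notion} that we need are the following.
\begin{enumerate}
\item \emph{Invariance.} For an embedding $f:N\to N'$, we have
$A\downarrow^N_CB$ if and only if $f[A]\downarrow^{N'}_{f[C]}f[B]$.
(So we may omit the superscript.)
\item \emph{Monotonicity.} If $A\nf{C}B$ and
$C\subseteq C'\subseteq B'\subseteq B$, then $A\nf{C'}B'$.
\item \emph{Symmetry.} If $A\nf{C}B$, then $B\nf{C}A$.
\item \emph{Transitivity.} If $C\subseteq C'\subseteq B$, $A\nf{C}C'$ and
$A\nf{C'}B$, then $A\nf{C}B$.
\item \emph{Disjointness.} If $A\nf{C}B$, then $A\cap B\subseteq C$.
\item \emph{Extension.} If $M\prec P$ and $M\prec N$, there are $Q\succ P$
and an embedding $h:N\to Q$ fixing $M$ with $P\nf{M}h[N]$.
\item \emph{Definability.} There is a cardinal $\kappa(\K)$ such that, given
$N$ and $B$, there are $\kappa(\K)$ finitary functions on $N$ with the
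following property. If $N'\prec N$ is closed under them and $N'\cap B$ is
a finite union of strong submodels, then $N'\nf{N'\cap B}B$.
\item \emph{Continuity} (used only in Section~\ref{s:rest}). If
$A\nf{C}B_i$ for every member of an increasing continuous chain with union
$B$, then $A\nf{C}B$.
\end{enumerate}
\end{definition}

By symmetry, monotonicity and transitivity apply on either side. Extension
gives the amalgamation property, and also $P\nf{M}M$ whenever $M\prec P$.
By the L\"owenheim--Skolem axiom, the model $Q$ in (6) can be taken in
$\K_\mu$ when $P,N\in\K_\mu$ and $\mu\ge\LS(\K)$.

\begin{definition}[systems]
Let $1\le n<\omega$. A \emph{$(\lambda,n)$-system} is a family
$\bS=\langle M_s\mid s\subsetneq n\rangle$ in $\K_\lambda$ such that
$M_s\prec M_t$ for $s\subseteq t$, and $M_s\cap M_t=M_{s\cap t}$ for all
$s,t$. For nonempty $s\subseteq n$ put
\[
A_s:=\bigcup_{t\subsetneq s}M_t,\qquad\qquad D:=A_n .
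\]
The \emph{face below} a nonempty $s\subsetneq n$ is the system
$\langle M_t\mid t\subsetneq s\rangle$. Suppose that all the $M_s$ are strong
submodels of $N\in\K_\lambda$.
\begin{enumerate}
\item $\bS$ is \emph{stable in $N$} if, for all nonempty $s\subsetneq n$,
\[
M_s\nf{A_s}B_s,\qquad\text{where } B_s:=\textstyle\bigcup_{t\not\supseteq s}M_t.
\]
\item $\bS$ is \emph{free in $N$} if there is a linear order $<$ of the
indices, extending proper inclusion, such that for all nonempty
$s\subsetneq n$,
\[
M_s\nf{A_s}U_s,\qquad\text{where } U_s:=\textstyle\bigcup_{t<s}M_t.
\]
\end{enumerate}
A \emph{piecewise isomorphism} from $\bS$ to $\bS'$ is a bijection
$D\to D'$ that restricts to an isomorphism $M_s\cong M'_s$ for every $s$.
\end{definition}

``Free'' is our name for the hypothesis of the generalized symmetry axiom of
\cite{GK}. By monotonicity, stable systems are free, and the face below $s$
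of a free system is free in $M_s$.

\begin{definition}[excellence]\leavevmode
\begin{enumerate}
\item \emph{$(\lambda,n)$-symmetry:} every $(\lambda,n)$-system that is free
in a model is stable in it.
\item \emph{Weak $(\lambda,n)$-uniqueness:} if $(\lambda,n)$-systems
$\bS_1,\bS_2$ are stable in $N_1,N_2$ respectively and $f:D_1\to D_2$ is a
piecewise isomorphism, then there are $P\in\K_\lambda$ and embeddings
$g_\ell:N_\ell\to P$ with $g_1\rest D_1=g_2\circ f$.
\item \emph{$(\lambda,n)$-existence:} if the face below each $s$ of a
$(\lambda,n)$-system is stable in $M_s$, then the system is piecewise
isomorphic to one that is stable in some model.
\end{enumerate}
The notion is \emph{$\lambda$-excellent} if all three hold for every $n$.
\end{definition}

\begin{remark}
These are the definitions of \cite[\S1]{GK}, read as they are used in the
proofs there. Two points deserve comment.

(1) In \cite{GK} the relation is announced for amalgamation bases. However,
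it and its rules are applied to unions of members of a system, including the
large union that is being shown to be an amalgamation base (see Claim~1.3
and the proof of Theorem~3.2 there). We have therefore let it range over
finite unions of models; see also Remark~\ref{base}. It is suggested in
\cite[Remark 1.4]{GK} that symmetry and transitivity for models alone would
suffice. Both the proof given there and ours use them for unions.

(2) The definitions of stable systems and of $(\lambda,n)$-symmetry in
\cite{GK} also require each $A_s$, $s\subsetneq n$, to be an amalgamation
base. In the terminology of \cite[Proposition 1.16]{GK}, this is weak
uniqueness for the face below $s$. Since faces of free systems are free,
induction on $n$ shows that the requirement is automatic once symmetry and
weak uniqueness hold in $\lambda$ for all $n$. Omitting it does not change
the meaning of excellence.
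\end{remark}

From now on we fix a weak forking notion and a cardinal
$\chi\ge\LS(\K)+\kappa(\K)$. Our induction concerns the following statement.
\begin{quote}
$(*)_\lambda$\quad For every $n$, weak $(\lambda,n)$-uniqueness holds with
``free'' in place of ``stable''.
\end{quote}

\section{A sufficient condition for extending amalgams}\label{s:extend}

Here is the idea. To amalgamate two large models $N_1,N_2$ over the union
$D$ of an $n$-system, cut everything into small pieces. Suppose that $P_i$
amalgamates the $i$-th pieces. Attach the next piece of $N_1$ to $P_i$
independently, obtaining $Q_1$. Separately, do the same for $N_2$, obtaining
$Q_2$. In both models $P_i\cup D^{i+1}$ is the union of a small free
$(n+1)$-system, so uniqueness completes the diagram:
\[
\xymatrix{
N_1^{i+1}\ar[r]^{h_1} & Q_1\ar@{.>}[dr]^{e_1} & \\
D^{i+1}\ar[u]\ar[d] & P_i\ar[u]\ar[d] & P_{i+1}\\
N_2^{i+1}\ar[r]_{h_2} & Q_2\ar@{.>}[ur]_{e_2} &
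}
\]

We first specify the pieces. Let $\lambda>\chi$ and let $\bS$ be a
$(\lambda,n)$-system free in $N$. Collect the functions given by
Fact~\ref{skolem} for $N$ and for each $M_s$, and those given by
definability for each of the sets $A_s\subseteq N$, including $A_n=D$. There
are at most $\chi$ of them. A \emph{resolution} for $(\bS,N)$ is an
increasing continuous chain of sets $\langle X_i\mid i\le\lambda\rangle$,
closed under these functions, such that $N\subseteq X_\lambda$ and
$|X_i|=|M_\emptyset\cap X_i|=\chi+|i|$. For any set $E$ we write
\[
E^i:=E\cap X_i .
\]
By Fact~\ref{skolem} and coherence, the $N^i$ and $M_s^i$ are models of size
$\chi+|i|$, and all inclusions among them are strong. By definability,
\begin{equation}\label{def}
N^i\nf{A_s^i}A_s\qquad(\emptyset\ne s\subseteq n).
\end{equation}

Finitely many pairs $(\bS,N)$ with the same $M_\emptyset$ have a common
resolution, with any $\chi$ prescribed elements in $X_0$. Indeed, enumerate
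both $M_\emptyset$ and the union of the models in order type $\lambda$. Let
$X_i$ be the closure of the prescribed elements together with the first
$\chi+i$ terms (ordinal sum) of the two enumerations.

\begin{theorem}\label{extend}
Let $\lambda>\chi$ and assume $(*)_\mu$ for $\chi\le\mu<\lambda$. Let $\bS$
be a $(\lambda,n)$-system that is free in both $N_1$ and $N_2$, and fix a
common resolution. Then every amalgam of $N_1^0$ and $N_2^0$ over $D^0$ of
size $\chi$ extends to an amalgam of $N_1$ and $N_2$ over $D$ of size
$\lambda$.
\end{theorem}

All the forking calculus that is needed is in the next lemma. For
$s\subsetneq n$ write $s^+:=s\cup\{n\}$. The proper subsets of $n+1$ are the
sets $s$ and $s^+$ for $s\subsetneq n$, together with $n$ itself.

\begin{lemma}\label{double}
Let $\bS$ be free in $N$, fix a resolution, and let $i<\lambda$ and
$\mu:=\chi+|i|$.
\begin{enumerate}
\item[(a)] $\bS^i:=\langle M_s^i\mid s\subsetneq n\rangle$ is free in $N^i$.
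\item[(b)] Suppose that $N^i\prec P\prec Q\in\K_\mu$, $N^{i+1}\prec Q$ and
$P\nf{N^i}N^{i+1}$. Then
\[
T_s:=M_s^i,\qquad T_{s^+}:=M_s^{i+1}\quad(s\subsetneq n),\qquad T_n:=P
\]
defines a $(\mu,n+1)$-system $\bT$ that is free in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $<$ witness that $\bS$ is free. For nonempty $s\subsetneq n$ and any
$k<\lambda$, we have $M_s^k\nf{A_s^k}A_s$ by \eqref{def}, and
$M_s^k\nf{A_s}U_s$ by freeness. Transitivity gives
\begin{equation}\label{down}
M_s^k\nf{A_s^k}U_s ,
\end{equation}
and (a) follows by monotonicity.

For (b), disjointness gives $P\cap M_s^{i+1}=M_s^i$, so $\bT$ is a system.
Order its indices by replacing each $s$ in the old order by the consecutive
pair $s,s^+$, and putting $n$ last. This order extends inclusion. The
condition at $\emptyset^+$ is
$M_\emptyset^{i+1}\nf{M_\emptyset^i}M_\emptyset^i$, which always holds. The
conditions at $s$, at $s^+$ (for $s\neq\emptyset$) and at $n$ are
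\[
M_s^i\nf{A_s^i}U_s^{i+1},\qquad
M_s^{i+1}\nf{A_s^{i+1}\cup M_s^i}U_s^{i+1}\cup M_s^i,\qquad
P\nf{D^i}D^{i+1}.
\]
The first follows from \eqref{down} with $k=i$. The second follows from
\eqref{down} with $k=i+1$, by adding $M_s^i\subseteq M_s^{i+1}$ to the base.
For the third, we have $D^{i+1}\nf{D^i}N^i$ by \eqref{def} and
$D^{i+1}\nf{N^i}P$ by hypothesis; apply transitivity and symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extend}]
Starting from the given amalgam, we build an increasing continuous chain of
amalgams $(P_i,g_{1,i},g_{2,i})$ of $N_1^i$ and $N_2^i$ over $D^i$, with
$\|P_i\|=\chi+|i|$, for $i\le\lambda$. The last one is as required. At limit
stages take unions; these are amalgams by the chain axioms.

Suppose that stage $i<\lambda$ is done, and let $\mu:=\chi+|i|$. For
$\ell=1,2$, extension gives $Q_\ell\succ P_i$ in $\K_\mu$ and an embedding
$h_\ell:N_\ell^{i+1}\to Q_\ell$ extending $g_{\ell,i}$ such that
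\[
P_i\nf{h_\ell[N_\ell^i]}h_\ell[N_\ell^{i+1}].
\]
By Lemma~\ref{double}(b) and invariance, $P_i$ and the models
$h_\ell[M_s^i]$, $h_\ell[M_s^{i+1}]$ form a system $\bT_\ell$ that is free in
$Q_\ell$. We have $P_i\cap h_\ell[D^{i+1}]=h_\ell[D^i]$, and $h_1,h_2$ agree
on $D^i$. Hence the identity of $P_i$ and the map $h_1(x)\mapsto h_2(x)$
($x\in D^{i+1}$) together form a piecewise isomorphism from $\bT_1$ to
$\bT_2$.

By $(*)_\mu$ there are $P_{i+1}\in\K_\mu$ and embeddings
$e_\ell:Q_\ell\to P_{i+1}$ which agree on $P_i$ and satisfy
$e_1h_1=e_2h_2$ on $D^{i+1}$. Rename $P_{i+1}$ so that they are the identity
on $P_i$, and put $g_{\ell,i+1}:=e_\ell h_\ell$.
\end{proof}

\begin{remark}\label{base}
Monotonicity was used to enlarge a base only once, to
$A_s^{i+1}\cup M_s^i$. This set is the union of the face of $\bT$ below
$s^+$, and that face is free by the conditions preceding $s^+$. So under
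$(*)_\mu$ the new base is an amalgamation base, and it is enough to have
monotonicity for new bases of this kind.
\end{remark}

\section{Stepping up}\label{s:up}

We now obtain Theorem~\ref{main} from only two of the three clauses of
excellence.

\begin{theorem}\label{up}
Assume $(\chi,n)$-symmetry and weak $(\chi,n)$-uniqueness for all $n$. Then
\begin{enumerate}
\item $(*)_\lambda$ holds for all $\lambda\ge\chi$; in particular, so does
weak $(\lambda,n)$-uniqueness for all $n$;
\item $\K$ is $\chi$-tame.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We use induction on $\lambda$. The hypotheses give $(*)_\chi$. Let
$\lambda>\chi$, and suppose that piecewise isomorphic $(\lambda,n)$-systems
are free in $N_1$ and $N_2$. After renaming $N_2$, the piecewise isomorphism
is the identity of a single system $\bS$. Take a common resolution. By
Lemma~\ref{double}(a), $\bS^0$ is free in $N_1^0$ and in $N_2^0$, so
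$(*)_\chi$ amalgamates these models over $D^0$. Theorem~\ref{extend} extends
the amalgam to one of $N_1$ and $N_2$ over $D$.

(2) Let $M\in\K_\lambda$ with $\lambda>\chi$. Suppose that the types
$p_\ell=\tp(a_\ell/M,N_\ell)$, where $N_\ell\in\K_\lambda$, agree over all
strong submodels of $M$ of size $\chi$. The model $M$ alone is a
$(\lambda,1)$-system, vacuously free in $N_1$ and $N_2$. Take a common
resolution with $a_1,a_2\in X_0$. Since $p_1\rest M^0=p_2\rest M^0$, some
amalgam of $N_1^0$ and $N_2^0$ over $M^0$ identifies $a_1$ with $a_2$, and we
may take it of size $\chi$. By (1) and Theorem~\ref{extend}, it extends to an
amalgam of $N_1$ and $N_2$ over $M$. Thus $p_1=p_2$.
\end{proof}

\begin{remark}
In dimension $n$, Theorem~\ref{extend} uses $(*)_\mu$ only in dimensions up
to $n+1$. Free and stable mean the same for $2$-systems. So the proof of (2)
also gives \cite[Theorem 2.10]{GK}: weak $(\mu,2)$-uniqueness for
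$\chi\le\mu<\lambda$ implies tameness for types over models of size
$\lambda$.
\end{remark}

\section{Existence and symmetry in larger cardinals}\label{s:rest}

For completeness we transfer the other two clauses of excellence. The
argument for existence is that of \cite[Theorem 3.1]{GK}, with the
independence checks written out.

\begin{theorem}
A $\chi$-excellent weak forking notion is $\lambda$-excellent for every
$\lambda\ge\chi$.
\end{theorem}

\begin{proof}
We use induction on $\lambda>\chi$. Theorem~\ref{up} gives $(*)_\lambda$.
The remaining properties are trivial for $n=1$, so let $n\ge2$.

\emph{Existence.} Let $\bS$ be a $(\lambda,n)$-system whose face below each
$s$ is stable in $M_s$, and take a common resolution for these faces. For
$i<\lambda$ the faces of $\bS^i$ are free by Lemma~\ref{double}(a), hence
stable by the induction hypothesis. We build an increasing continuous chain
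of models $P_i\in\K_{\chi+|i|}$, $i\le\lambda$, such that $P_i\cap D=D^i$
and $\bS^i$ is stable in $P_i$. Existence in $\chi$ and renaming give $P_0$.

Given $P_i$, define $\bT$ by the formulas of Lemma~\ref{double}(b), with
$P=P_i$. Its faces below $s$ and below $n$ are stable. Its face below $s^+$
is free: for $s\ne\emptyset$, apply Lemma~\ref{double}(b) to the face of
$\bS$ below $s$, with $N=M_s$, $P=M_s^i$ and $Q=M_s^{i+1}$. So this face is
stable too. Existence in $\chi+|i|$ and renaming give $P_{i+1}$ in which
$\bT$ is stable, with $P_{i+1}\cap D=D^{i+1}$. Stability at $s$ and at $s^+$
yields
\[
M_s^i\nf{A_s^i}B_s^{i+1}\qquad\text{and}\qquad
M_s^{i+1}\nf{A_s^{i+1}\cup M_s^i}B_s^{i+1}.
\]
Enlarge the first base to $A_s^{i+1}$ and apply transitivity on the left.
This gives $M_s^{i+1}\nf{A_s^{i+1}}B_s^{i+1}$, as required.

At a limit $\delta$ take the union. For $i\le j<\delta$ we have
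$M_s^i\nf{A_s^i}A_s^j$ by \eqref{def} applied in $M_s$, and
$M_s^j\nf{A_s^j}B_s^j$ by construction. Hence $M_s^i\nf{A_s^i}B_s^j$.
Continuity in $j$ and monotonicity give $M_s^i\nf{A_s^\delta}B_s^\delta$.
Symmetry and continuity in $i$ then give
$M_s^\delta\nf{A_s^\delta}B_s^\delta$. Finally, $\bS=\bS^\lambda$ is stable
in $P_\lambda$.

\emph{Symmetry.} We use induction on $n$. Let $\bS$ be free in $N$. Its
faces are free, hence stable. By existence, a piecewise isomorphic copy of
$\bS$ is stable in some $N'$. By $(*)_\lambda$, the models $N$ and $N'$ embed
into one model so that the two systems are identified. By invariance, $\bS$
is stable in $N$.
\end{proof}

\begin{thebibliography}{Sh87b}

\bibitem[Ba]{Ba}
J.~T. Baldwin, \emph{Categoricity}, University Lecture Series 50,
American Mathematical Society, 2009.

\bibitem[GK]{GK}
R.~Grossberg and A.~S. Kolesnikov, \emph{Excellent abstract elementary
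classes are tame}, preprint, 2005, arXiv:math/0509307.

\bibitem[GV1]{GV1}
R.~Grossberg and M.~VanDieren, \emph{Galois-stability for tame abstract
elementary classes}, J. Math. Log. \textbf{6} (2006), 25--49.

\bibitem[GV2]{GV2}
R.~Grossberg and M.~VanDieren, \emph{Shelah's categoricity conjecture from a
successor for tame abstract elementary classes}, J. Symbolic Logic
\textbf{71} (2006), 553--568.

\bibitem[Ka]{Ka}
M.~Kamsma, \emph{NSOP$_1$-like independence in AECats}, arXiv:2110.13667.

\bibitem[OA]{OA}
OpenAI, \emph{Eventual categoricity for abstract elementary classes},
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[PS]{PS}
E.~Pastori and P.~Spiga, \emph{Failure on $n$-uniqueness: a family of
examples}, arXiv:0909.0589.

\bibitem[Sh87b]{Sh87b}
S.~Shelah, \emph{Classification theory for nonelementary classes I. The
number of uncountable models of $\psi\in L_{\omega_1,\omega}$, Part B},
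Israel J. Math. \textbf{46} (1983), 241--273.

\bibitem[Sh88]{Sh88}
S.~Shelah, \emph{Classification of nonelementary classes II. Abstract
elementary classes}, in: Classification Theory (Chicago, 1985), Lecture
Notes in Math. 1292, Springer, 1987, 419--497.

\bibitem[Shc]{Shc}
S.~Shelah, \emph{Classification Theory and the Number of Nonisomorphic
Models}, second edition, North-Holland, 1990.

\bibitem[SV]{SV}
S.~Shelah and S.~Vasey, \emph{Categoricity and multidimensional diagrams},
J. Eur. Math. Soc. \textbf{26} (2024), 2301--2372.

\end{thebibliography}

\end{document}
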